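\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}

\begin{document}

\title[The reduction theory conjecture]{The reduction theory conjecture for $(a,b)$-continued fraction transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide each part of Zagier's reduction theory conjecture for every $(a,b)$-continued fraction transformation. The attractor of the natural extension map is given by one explicit formula for all parameters, and the map is essentially bijective on it. The attractor has finite rectangular structure exactly outside a set of Sturmian parameters. Every point reaches the attractor in finite time exactly when $(a,b)$ avoids these parameters and an explicit countable family of triangles. In the remaining cases we find all points that never reach it. In particular, the conjecture fails on an open set of parameters, contrary to a published statement. We also find all exceptions to the Tail Property, and we code every geodesic on the modular surface that has irrational end points.
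\end{abstract}

\maketitle

\section{Introduction and background}

Following a suggestion of Zagier, Katok and Ugarcovici \cite{KU1,KU2} associated a continued fraction algorithm to each point of the set
\[
\PP=\{(a,b)\mid a\le 0\le b,\ b-a\ge 1,\ -ab\le 1\}.
\]
Let $T(x)=x+1$ and $S(x)=-1/x$ be the generators of $\Gamma=PSL(2,\Z)$, acting on the circle $\bar\R=\R\cup\{\infty\}$ and diagonally on $\bar\R^2$. The algorithm is given by a map $f=f_{a,b}$ of $\bar\R$ and its natural extension $F=F_{a,b}$, defined off the diagonal of $\bar\R^2$:
\[
f(y)=\begin{cases}Ty&\text{if } y<a\\ Sy&\text{if } a\le y<b\\ T^{-1}y&\text{if } y\ge b,\end{cases}
\qquad
F(x,y)=\begin{cases}T(x,y)&\text{if } y<a\\ S(x,y)&\text{if } a\le y<b\\ T^{-1}(x,y)&\text{if } y\ge b.\end{cases}
\]
In these formulas $y=\infty$ is read as $-\infty$. The $f$-orbit of an irrational $y$ is obtained by applying $T^{-n_0},S,T^{-n_1},S,\dots$ in turn. The integers $n_k$ are the digits of the \emph{$(a,b)$-expansion} $y=n_0-1/(n_1-1/(n_2-\cdots))$.

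As in \cite[Section 3]{KU1}, the \emph{attractor} of $F$ is
\[
D=D_{a,b}=\bigcap_{n\ge0}F^n(\Theta_{a,b}),
\]
where $\Theta_{a,b}$ is the trapping region recalled in \eqref{theta} below. Zagier's \emph{reduction theory conjecture} makes three assertions for all $(a,b)\in\PP$:
\begin{itemize}
\item[(R1)] $F$ is essentially bijective on $D$;
\item[(R2)] $D$ has \emph{finite rectangular structure}: it consists of two regions (one if $ab=0$) bounded by non-decreasing step functions with finitely many steps;
\item[(R3)] every point $(x,y)$, $x\ne y$, has an iterate in $D$.
\end{itemize}
The theory in \cite{KU2} rests on the following result.

\begin{thm}[\cite{KU1}; {\cite[Theorem 1.1]{KU2}}]\label{old}
Outside an uncountable set of parameters of zero length on the edge $b-a=1$ of $\PP$, assertions {\rm(R1)} and {\rm(R2)} hold, and {\rm(R3)} holds for almost every $(x,y)$.
\end{thm}

Carminati, Isola and Tiozzo \cite{CIT} described the excluded parameters, up to a countable set, in terms of Farey words, and showed that they have Hausdorff dimension zero. An analogue of Theorem \ref{old} for Fuchsian groups with cusps, again for almost every point, was obtained in \cite{AKU}. Our aim is to remove both exceptions in Theorem \ref{old} where this is possible, and to describe exactly what happens where it is not.

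If $ab=0$, then $D=\Theta_{a,b}$ and the conjecture holds \cite[Section 3]{KU1}. Up to sign and the first digits, the expansion is then the classical minus continued fraction. \emph{We therefore assume $a<0<b$ throughout.}

The answer is stated in terms of the Farey map
\[
\Phi:[0,\infty)\to[0,\infty),\qquad \Phi(z)=\begin{cases} z/(1-z)&\text{if } z<1\\ z-1&\text{if } z\ge1.\end{cases}
\]
The \emph{itinerary} of $z$ is the sequence whose $n$-th term is $0$ if $\Phi^nz<1$ and $1$ otherwise. If $z$ has regular continued fraction $[k_0;k_1,k_2,\dots]$, its itinerary is $1^{k_0}0^{k_1}1^{k_2}\cdots$. This gives an increasing homeomorphism from the positive irrationals onto the sequences that are not eventually constant. For $0<\theta<1$, let $m_\theta<1<M_\theta$ be the numbers with itineraries
\begin{equation}\label{mech}
\bigl(\lfloor (n+1)\theta\rfloor-\lfloor n\theta\rfloor\bigr)_{n\ge0}\quad\text{and}\quad\bigl(\lceil (n+1)\theta\rceil-\lceil n\theta\rceil\bigr)_{n\ge0},
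\end{equation}
where $\lceil\cdot\rceil$ is the usual ceiling. Let $K_\theta$ be the closure of the $\Phi$-orbit of $m_\theta$. It is a periodic orbit of quadratic irrationals if $\theta$ is rational, and a Cantor set otherwise. Put
\[
\N_\theta=\begin{cases}\{(a,b)\mid a>-1/M_\theta,\ b\le m_\theta,\ b-a\ge1\}&\text{if $\theta$ is rational}\\[2pt] \{(-1/M_\theta,\,m_\theta)\}&\text{if $\theta$ is irrational,}\end{cases}
\]
and
\[
\N=\bigcup_{0<\theta<1}\N_\theta,\qquad \E=\bigcup_{\theta\text{ irrational}}\N_\theta .
\]
We shall see that the sets $\N_\theta$ are pairwise disjoint subsets of $\PP$, and that for rational $\theta$ they are non-degenerate triangles. For instance, $\N_{1/2}$ is given by $a>-g$, $b\le g$, $b-a\ge 1$, where $g=(\sqrt5-1)/2$.

\begin{thm}\label{main}
Let $(a,b)\in\PP$, $a<0<b$.
\begin{itemize}
\item[(1)] The attractor is the union of the line $y=\infty$ and the two regions
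\[
U=\{y\ge b-1,\ x\le u(y)\},\qquad L=\{y<a+1,\ x\ge\ell(y)\},
\]
where $u$ and $\ell$ are the non-decreasing functions given by \eqref{u} and \eqref{l}. The map $F:D\to D$ is onto, and it is one-to-one outside a set of measure zero.
\item[(2)] $D$ has finite rectangular structure if and only if $(a,b)\notin\E$.
\item[(3)] If $(a,b)\notin\N$, then every point has an iterate in $D$. If $(a,b)\in\N_\theta$, then the points with no iterate in $D$ form a union of non-empty open arcs, exactly one on each horizontal circle $\bar\R\times\{y\}$ with $y\in\Gamma K_\theta$. Some of these points have no iterate even in the closure of $D$.
\end{itemize}
In particular, the reduction theory conjecture holds for $(a,b)$ if and only if $(a,b)\notin\N$.
\end{thm}

Part (3) corrects a statement in the literature. According to \cite[Main Result (b) and Section 7]{KU1}, (R3) holds whenever $a$ and $b$ have the strong cycle property, and hence on an open dense set of parameters. This cannot be so, since $\N$ has interior points. Example \ref{counter} gives an explicit counterexample with the strong cycle property. Theorem \ref{old} is not affected. It is reproved here, and the ``if'' half of (2) is essentially its assertion (R2).

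The same set $\N$ governs the Tail Property, which is proved in \cite[Corollary 4.3]{KU2} for almost every pair of equivalent numbers.

\begin{thm}\label{tail}
If $(a,b)\notin\N$, then any two $\Gamma$-equivalent irrational numbers have $(a,b)$-expansions with the same tail. If $(a,b)\in\N_\theta$, this remains true outside $\Gamma K_\theta$, while each $\Gamma$-orbit in $\Gamma K_\theta$ splits into exactly two tail classes. The digits are eventually positive in one class and eventually negative in the other.
\end{thm}

For the nearest-integer expansion, $(-\frac12,\frac12)\in\N_{1/2}$, this recovers the classical pair of tails $3,3,\dots$ and $-3,-3,\dots$, which goes back to Hurwitz \cite{H}.

The proofs come from one observation: $F$ is the natural extension of $\Phi$ together with a sign, and the sign records on which side the $\Phi$-orbit last left the interval $[b,-1/a)$. Related ideas have been used before. The link between $\Phi$ and geodesics is that of Series \cite{S}. Panti \cite{P} studied the tail property of algorithms defined by finite unimodular partitions by means of transducers and their synchronization. Dajani, Kraaikamp and Sanderson \cite{DKS} derive many algorithms from the natural extension of a Farey map by inducing. Arnoux and Schmidt \cite{AS} give a general construction of planar models for piecewise homographic maps. The orbits that stay in our interval correspond to orbits of the doubling map in a semicircle, which were classified by Bullett and Sentenac \cite{BS}, and which also underlie \cite{CIT}.

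The paper is organized as follows. In Section 2 we express $F$ through the Farey map. In Section 3 we compute the attractor and prove Theorem \ref{main}(1). In Section 4 we identify the exceptional parameters and prove Theorem \ref{main}(2), and in Section 5 we prove Theorem \ref{main}(3). In Section 6 we prove Theorem \ref{tail} and extend the coding theorem of \cite{KU2} to all parameters and all geodesics with irrational end points (Theorem \ref{coding}). Section 7 gives the invariant density of the Gauss-type map for all parameters.

\section{The reduction procedure and the Farey map}

Put
\[
c=-1/a,\qquad J=[b,c).
\]
The conditions defining $\PP$ become $b\le c$ and $b+1/c\ge1$. The inverse branches of $\Phi$ are
\[
A=T,\qquad B=TST:z\mapsto \frac z{z+1},
\]
and $B^{-1}=T^{-1}ST^{-1}=STS$. Since $Bz=1-1/Az$, for $z\ge0$ we have
\begin{equation}\label{key}
Az<c\ \Longrightarrow\ Bz<b .
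\end{equation}

We let $\Phi$ act on pairs $p=(x,z)\in\bar\R\times[0,\infty)$, by $B^{-1}$ if $z<1$ and by $A^{-1}$ if $z\ge1$. It maps the quadrant
\[
Q=[-\infty,0]\times[0,\infty)
\]
onto itself. The preimages of $(x,z)\in Q$ in $Q$ are $A(x,z)$, if $x\in[-\infty,-1]$, and $B(x,z)$, if $x\in[-1,0]$. (The fixed corner $(0,0)$ lies on the diagonal. We keep it only to make the formulas uniform.) The following facts are classical.

\begin{lem}\label{farey}
\begin{itemize}
\item[(i)] If $x\ne z$, then the first coordinate of $\Phi^n(x,z)$ lies in $(-\infty,0)$ for all large $n$. If $z$ is rational, then $\Phi^nz=0$ for all large $n$.
\item[(ii)] For irrational $y$, let $y^\sharp$ be the positive one of the numbers $y$, $Sy$. Two irrationals $y_1,y_2$ are $\Gamma$-equivalent if and only if the $\Phi$-orbits of $y_1^\sharp$ and $y_2^\sharp$ meet.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $\Phi^n(x,z)=g_n^{-1}(x,z)$, where $g_n$ is a word of length $n$ in $A,B$. The Farey intervals $g_n[0,\infty]$ shrink to $z$, so they eventually miss $x$. The second statement is the Euclidean algorithm.

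(ii) If the orbits meet, the numbers are equivalent. For the converse it suffices to treat the generators. We have $(Sy)^\sharp=y^\sharp$, and
\[
\Phi(y+1)=y\ \ (y>0),\quad \Phi(y+1)=\Phi(Sy)\ \ (-1<y<0),\quad \Phi(Sy)=S(y+1)\ \ (y<-1).\qedhere
\]
\end{proof}

A \emph{state} is a pair $s=(p,\e)$ with $p=(x,z)\in\bar\R\times[0,\infty)$ and $\e\in\{+,-\}$. It represents the point $\pi(p,+)=p$ or $\pi(p,-)=Sp$. Every point of $\bar\R^2$ is represented by exactly one state. Define
\begin{equation}\label{G}
G(p,\e)=(\Phi p,\sigma(z,\e)),\qquad \sigma(z,\e)=\begin{cases}-&\text{if } z<b\\ \e&\text{if } z\in J\\ +&\text{if } z\ge c.\end{cases}
\end{equation}

\begin{prop}\label{blocks}
For every state $s$, the $F$-orbit of $\pi(s)$ passes through $\pi(Gs)$ after at least one and at most four steps. These steps are as follows:
\[
\begin{array}{lll}
\e=+,\ z\ge b,\ z\ge1:&& p\mapsto T^{-1}p=\Phi p;\\
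\e=+,\ b\le z<1:&& p\mapsto T^{-1}p\mapsto ST^{-1}p\mapsto T^{-1}ST^{-1}p=\Phi p;\\
\e=-,\ z<c,\ z<1:&& Sp\mapsto TSp=S\Phi p;\\
\e=-,\ 1\le z<c:&& Sp\mapsto TSp\mapsto STSp\mapsto TSTSp=S\Phi p;\\
\e=+,\ z<b:&& p\mapsto Sp,\ \text{followed by the steps for }(p,-);\\
\e=-,\ z\ge c:&& Sp\mapsto p,\ \text{followed by the steps for }(p,+).
\end{array}
\]
\end{prop}

\begin{proof}
For $z\ge0$ we have $Sz<a$ if $z<c$, and $Sz\in[a,0)$ if $z\ge c$. This gives the first step in every line. In the second line, $z-1\in[b-1,0)\subset[a,b)$ and $S(z-1)>1>b$. In the fourth line $a>-1$, and we have $TSz\in[0,a+1)\subset[a,b)$ and $STSz<-1<a$. The equalities follow from $B^{-1}=T^{-1}ST^{-1}=STS$. Since $b\le c$, the fifth line continues with the third or fourth, and the sixth with the first or second.
\end{proof}

We call the points of this piece of orbit, from $\pi(s)$ included to $\pi(Gs)$ excluded, the \emph{block} of $s$. Every forward $F$-orbit is a concatenation of blocks.

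\begin{defn}
A state is \emph{complete} if it lies in $\bigcap_{n\ge0}G^n(Q\times\{+,-\})$. The union of the blocks of all complete states is denoted by $\Omega$.
\end{defn}

Since $G$ is finite-to-one, a state is complete exactly when it has an infinite backward orbit in $Q\times\{+,-\}$. So $G$ maps the set of complete states onto itself, and $F(\Omega)=\Omega$. Since $\Phi(Q)=Q$, for each $p\in Q$ and each $n$ one of $(p,+),(p,-)$ lies in $G^n(Q\times\{+,-\})$. These sets decrease with $n$, so
\begin{equation}\label{one}
\text{for every $p\in Q$, at least one of the states $(p,+)$, $(p,-)$ is complete.}
\end{equation}

\section{The attractor set}

We define a function $\xi:[0,\infty)\to[-\infty,0]$ by the recursion
\begin{equation}\label{xi}
\xi(z)=\begin{cases}
-\infty&\text{if } Az<b\\
A^{-1}\xi(Az)&\text{if } Az\in J\\
-1&\text{if } Az\ge c\text{ and } Bz<b\\
B^{-1}\xi(Bz)&\text{if } Bz\in J\\
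0&\text{if } Bz\ge c.
\end{cases}
\end{equation}
By \eqref{key}, the five cases cut $[0,\infty)$ into consecutive, possibly empty, intervals that are closed on the left and open on the right. Points of $J$ never fall under the first or the last case.

Starting from $z$, the recursion produces letters $C_1,C_2,\ldots\in\{A,B\}$ with $C_k\cdots C_1z\in J$. If it does not stop, then the letters are not eventually constant, because $J$ is bounded away from $0$ and $\infty$. The nested Farey intervals
\[
I_k=C_1^{-1}\cdots C_k^{-1}[-\infty,0]=-\,C_1\cdots C_k[0,\infty]
\]
then shrink to an irrational point, which is by definition $\xi(z)$. In this case $\xi(z)$ determines the sequence $(C_k)$.

\begin{lem}\label{mono}
The function $\xi$ is non-decreasing and right-continuous. It is continuous at every irrational point that is not $\Gamma$-equivalent to $a$ or $b$.
\end{lem}

\begin{proof}
In the five cases the values of $\xi$ lie in $\{-\infty\}$, $[-\infty,-1]$, $\{-1\}$, $[-1,0]$, $\{0\}$, respectively. Let $z<z'$. If their recursions never fall under different cases, then $\xi(z)=\xi(z')$. Otherwise we compare them at the first stage where they do. As all the maps involved are increasing, we get $\xi(z)\le\xi(z')$.

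For each $k$, the first $k$ stages of the recursion are the same for all points of some interval $[z,z+\delta)$. If $z$ is irrational and not equivalent to $b$ or $c=Sa$, they are the same on a two-sided neighborhood of $z$. This gives both continuity statements.
\end{proof}

Let $X^\pm(z)$ be the set of $x\in[-\infty,0]$ for which $((x,z),\pm)$ is complete.

\begin{prop}\label{X}
$X^+(z)$ is empty if $Az<b$, and equals $[-\infty,\xi(z)]$ otherwise. $X^-(z)$ is empty if $Bz\ge c$, and equals $[\xi(z),0]$ otherwise.
\end{prop}

\begin{proof}
A state is complete if and only if it is the $G$-image of a complete state. By \eqref{G} and \eqref{one},
\[
X^\pm(z)=A^{-1}Y^\pm(Az)\cup B^{-1}Y^\pm(Bz),
\]
where the pair $(Y^+(w),Y^-(w))$ equals $(\emptyset,[-\infty,0])$ for $w<b$, $(X^+(w),X^-(w))$ for $w\in J$, and $([-\infty,0],\emptyset)$ for $w\ge c$. In the five cases of \eqref{xi} this reads
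\[
\begin{array}{l|l|l}
&X^+(z)&X^-(z)\\ \hline
Az<b&\emptyset&[-\infty,0]\\
Az\in J&A^{-1}X^+(Az)&A^{-1}X^-(Az)\cup[-1,0]\\
Az\ge c,\ Bz<b&[-\infty,-1]&[-1,0]\\
Bz\in J&[-\infty,-1]\cup B^{-1}X^+(Bz)&B^{-1}X^-(Bz)\\
Bz\ge c&[-\infty,0]&\emptyset
\end{array}
\]
If the recursion at $z$ stops, the proposition follows by induction on its length. If it does not, induction on $k$ shows that the points of $[-\infty,0]$ to the left of $I_k$ belong to $X^+(z)$ only, and those to the right of $I_k$ belong to $X^-(z)$ only. The remaining point $(\xi(z),z)$ has the backward orbit $C_k\cdots C_1(\xi(z),z)$ in $Q$, with all second coordinates in $J$. Hence it is complete with either sign.
\end{proof}

We need two non-decreasing truncations of $\xi$:
\[
\xi^*(z)=\begin{cases}\xi(z)&\text{if } z<c\\ 0&\text{if } z\ge c,\end{cases}\qquad
\xi_*(z)=\begin{cases}-\infty&\text{if } z<b\\ \xi(z)&\text{if } z\ge b.\end{cases}
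\]
From now on, $\frac1{1-b}$ and $\frac b{1-b}$ mean $+\infty$ if $b\ge1$, and $-\frac1{a+1}$ and $\frac a{a+1}$ mean $-\infty$ if $a\le-1$. For real $y\ge b-1$ put
\begin{equation}\label{u}
u(y)=\begin{cases}
T^{-1}\xi^*(Ty)&\text{if } y<0\\
\xi^*(y)&\text{if } 0\le y<\frac1{1-b}\\
ST^{-1}\xi^*(TSy)&\text{if } y\ge\frac1{1-b},
\end{cases}
\end{equation}
and for real $y<a+1$ put
\begin{equation}\label{l}
\ell(y)=\begin{cases}
B^{-1}\xi_*(By)&\text{if } y<-\frac1{a+1}\\
S\xi_*(Sy)&\text{if } -\frac1{a+1}\le y<0\\
TS\xi_*(ST^{-1}y)&\text{if } y\ge0.
\end{cases}
\end{equation}
The regions $U$ and $L$ of Theorem \ref{main} are taken with $y$ real and with $x=\infty$ included in each horizontal section.

\begin{prop}\label{shape}
The part of $\Omega$ with $y\ne\infty$ is $U\cup L$. The functions $u$ and $\ell$ are non-decreasing and right-continuous.
\end{prop}

\begin{proof}
We list the points in the blocks of complete states, using Propositions \ref{blocks} and \ref{X}. Write $p=(x,z)\in Q$.

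The point $p$ occurs when $(p,+)$ is complete, or when $z\ge c$ and $(p,-)$ is complete. Together these say that $z\ge b-1$ and $x\le\xi^*(z)$. If moreover $b\le z<1$, then $T^{-1}p$ and $ST^{-1}p$ also occur. The points $T^{-1}p$ give the first line of \eqref{u}, and the points $p$ give the second. For $y\ge\frac1{1-b}\ge c$, the points $p$ fill the interval $[-\infty,0]$ and the points $ST^{-1}p$ fill $[0,u(y)]$. This gives $U$.

The point $Sp$ occurs when $(p,-)$ is complete, or when $z<b$ and $(p,+)$ is complete. Together these say that $Bz<c$ and $x\ge\xi_*(z)$. Here $Bz<c$ is equivalent to $Sz<a+1$. If moreover $1\le z<c$, then $TSp$ and $STSp=B^{-1}p$ also occur. The points $TSp$ give the third line of \eqref{l}, and the points $Sp$ give the second. For $y<-\frac1{a+1}\le-\frac1b$, the points $Sp$ fill $[0,\infty]$ and the points $B^{-1}p$ fill $[\ell(y),0]$. This gives $L$.

Right-continuity, and monotonicity within each line of \eqref{u} and \eqref{l}, follow from Lemma \ref{mono}. At $y=\frac1{1-b}$ and at $y=-\frac1{a+1}$, the function concerned passes from non-positive to non-negative values. It remains to consider $y=0$. If $b<1$, then \eqref{xi} gives $u(0)=T^{-1}\xi^*(1)$, which is at least $u(y)$ for $y<0$. If $a>-1$, then \eqref{xi} gives $\xi_*(z)=B^{-1}\xi_*(Bz)$ for large $z$. So for $y=Sz$ we have $\ell(y)=TS\xi_*(Bz)\le TS\xi_*(1)=\ell(0)$.
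\end{proof}

The trapping region of \cite[Theorem 3.1]{KU1} is $\Theta=\Theta^u\cup\Theta^l$, where
\begin{equation}\label{theta}
\begin{aligned}
\Theta^u={}&[-\infty,-1]\times[b-1,\infty]\ \cup\ [-1,0]\times[\min(\tfrac b{1-b},c),\infty]\\
&\cup\ [0,1]\times[\tfrac1{1-b},\infty],\\
\Theta^l={}&[1,\infty]\times[-\infty,a+1]\ \cup\ [0,1]\times[-\infty,\max(\tfrac a{a+1},-\tfrac1b)]\\
&\cup\ [-1,0]\times[-\infty,-\tfrac1{a+1}].
\end{aligned}
\end{equation}
The last rectangle of $\Theta^u$ is absent if $b\ge1$, and that of $\Theta^l$ is absent if $a\le-1$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
The line $y=\infty$ lies in $\Theta$ and is mapped onto itself, so it lies in $D$. We show that off this line $D=\Omega$.

By \eqref{xi}, $\xi(z)\le-1$ if $Bz<b$, and $\xi(z)\ge-1$ if $Az\ge c$. Hence $u(y)\le-1$ for $y<\min(\frac b{1-b},c)$, and $\ell(y)\ge1$ for $y>\max(\frac a{a+1},-\frac1b)$. Moreover $u\le0$ for $y<\frac1{1-b}$, $\ell\ge0$ for $y\ge-\frac1{a+1}$, and always $u\le1$, $\ell\ge-1$. Thus
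\begin{equation}\label{incl}
U\subset\Theta^u,\qquad L\subset\Theta^l.
\end{equation}
Since $F(\Omega)=\Omega$, we get $\Omega\subset D$.

For the converse, note that every point of $\Theta$ with real $y$ reaches $Q\cup SQ$ in at most two steps. Indeed, the points not already there lie in four rectangles. The map $F$ sends $[-\infty,-1]\times[b-1,0)$ to $[0,1]\times[\frac1{1-b},\infty)$, and the latter into $Q$. It sends $[1,\infty]\times[0,a+1]$ into $[-1,0]\times[-\infty,-\frac1{a+1}]$, and the latter into $SQ$. The only exception is the level $y=a+1=b$, which goes to $SQ$ directly.

Now let $q\in D$ have real second coordinate. Then $q\in F^n(\Theta)$ for every $n$, and a block has at most four points. So there are arbitrarily large $k$ such that $q$ is in the block of a state of $G^k(Q\times\{+,-\})$. Only finitely many states have $q$ in their block, so one of them is complete, and $q\in\Omega$. By Proposition \ref{shape}, $D$ has the stated form, and $F(D)=D$.

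It remains to count preimages. A point has at most one preimage for each of the generators $T,S,T^{-1}$. By Proposition \ref{blocks}, the image of a point of $\Omega$ is of one of the following kinds, where $p=(x,z)\in Q$:
\begin{itemize}
\item a point $p$, reached by $T^{-1}$ with $x\in X^+(z)$, or by $S$ with $x\in X^-(z)$;
\item a point $Sp$, reached by $T$ with $x\in X^-(z)$, or by $S$ with $x\in X^+(z)$;
\item a point of one of the rectangles
\[
[-\infty,-1]\times(-1,0),\ \ [0,1]\times(1,\infty),\ \ [1,\infty]\times[0,1),\ \ [-1,0]\times[-\infty,-1),
\]
reached by $T^{-1}$, $S$, $T$, $S$, respectively.
\end{itemize}
Off the lines $x=0$ and $x=\infty$, these four rectangles, $Q$ and $SQ$ are pairwise disjoint. Also $X^+(z)\cap X^-(z)\subset\{\xi(z)\}$. So a point of $D$ has exactly one preimage in $D$ unless it lies on one of the lines $x=0$, $x=\infty$, $y=\infty$, on the graph $x=\xi(y)$, or on the $S$-image of this graph. These sets have measure zero.
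\end{proof}

\section{The exceptional parameters}

Let
\[
\Sigma=\{z\mid \Phi^nz\in J\text{ for all } n\ge0\}.
\]
Since $0\notin J$, this set consists of irrational numbers. To describe it we use the theory of balanced words of Morse and Hedlund \cite{MH}; see \cite[Chapter 2]{L}. A set of finite binary words, closed under taking subwords, is \emph{balanced} if the numbers of $1$'s in any two of its words of equal length differ by at most one. Let $W_\theta$, $0\le\theta\le1$, be the closure of the shift orbit of the first sequence in \eqref{mech}. We use the following facts.
\begin{itemize}
\item[(W1)] If a set of words closed under taking subwords is not balanced, it contains $0v0$ and $1v1$ for some word $v$.
\item[(W2)] If the subwords of a sequence form a balanced set, the symbol $1$ has a frequency $\theta$ in it. If $\theta$ is rational, some shift of the sequence lies in the periodic orbit $W_\theta$. If $\theta$ is irrational, the sequence lies in $W_\theta$, which is a minimal Cantor set without periodic points.
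\item[(W3)] The least and the greatest elements of $W_\theta$ are the two sequences in \eqref{mech}. At most $n+1$ words of length $n$ occur in $W_\theta$.
\end{itemize}

For $0<\theta<1$, the set $W_\theta$ consists of the itineraries of the points of $K_\theta$. Thus $m_\theta=\min K_\theta$ and $M_\theta=\max K_\theta$. If $\theta$ is irrational, the two sequences in \eqref{mech} differ only in their first term. Hence $\Phi m_\theta=\Phi M_\theta$, that is,
\begin{equation}\label{edge}
m_\theta+1/M_\theta=1.
\end{equation}
If $\theta$ is rational, they have the form $(0v1)^\infty$ and $(1v0)^\infty$. Hence $\Phi m_\theta>\Phi M_\theta$, that is, $m_\theta+1/M_\theta>1$. So $\N_\theta$ is a point of the edge $b-a=1$ in the first case, and a non-degenerate triangle in $\PP$ in the second.

The next lemma is the classification of \cite{BS}, written for the Farey map.

\begin{lem}\label{balanced}
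Let $\Sigma'$ be the set of irrationals whose $\Phi$-orbit stays in $[b,c]$. If $\Sigma'\ne\emptyset$, then there is exactly one $\theta\in(0,1)$ with $K_\theta\subset[b,c]$, and the orbit of every point of $\Sigma'$ enters $K_\theta$.
\end{lem}

\begin{proof}
Suppose that the words occurring in itineraries of points of $\Sigma'$ do not form a balanced set. By (W1) there are $z,z'\in\Sigma'$ whose itineraries begin with $0v0$ and $1v1$. Then $\Phi z<\Phi z'$, and
\[
b\le z=B\Phi z<B\Phi z'=1-1/z'\le1-1/c\le b,
\]
a contradiction. So the set is balanced, and all these itineraries have the same frequency $\theta$. They are not eventually constant, so $0<\theta<1$ by (W2). Again by (W2), every orbit in $\Sigma'$ enters $K_\theta$ and is dense in it, so $K_\theta\subset[b,c]$. If also $K_{\theta'}\subset[b,c]$, then $K_{\theta'}\subset\Sigma'$, and $\theta'=\theta$.
\end{proof}

\begin{prop}\label{survivors}
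The sets $\N_\theta$ are pairwise disjoint. If $(a,b)\notin\N$, then $\Sigma=\emptyset$. If $(a,b)\in\N_\theta$, then $\Gamma\Sigma=\Gamma K_\theta$. If $(a,b)\notin\E$, then every point of $\Sigma$ has a finite orbit.
\end{prop}

\begin{proof}
If $(a,b)\in\N_\theta$, then $K_\theta\subset[b,c]$. By Lemma \ref{balanced}, this gives disjointness and the inclusion $\Sigma\subset\Gamma K_\theta$. If $\theta$ is rational, then $K_\theta\subset J$, so $K_\theta\subset\Sigma$. If $\theta$ is irrational, an orbit in $K_\theta$ passes through $c=M_\theta$ at most once, and afterwards it lies in $\Sigma$. In both cases $\Gamma\Sigma=\Gamma K_\theta$.

Conversely, let $z\in\Sigma$, and let $\theta$ be given by Lemma \ref{balanced}. If $\theta$ is rational, the orbit of $z$ is finite and contains $K_\theta$. Then $K_\theta\subset J$, which means that $(a,b)\in\N_\theta$. If $\theta$ is irrational, then $b\le m_\theta$ and $c\ge M_\theta$. Together with $b+1/c\ge1$ and \eqref{edge}, this forces $b=m_\theta$ and $c=M_\theta$. So $(a,b)\in\N_\theta\subset\E$.
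\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let
\[
\mathcal O=\{\Phi^{k+1}e\mid e\in\{b,c\},\ k\ge0,\ \Phi^je\in J\text{ for }1\le j\le k\}.
\]
We claim that if $z<z'$ and $\xi(z)\ne\xi(z')$, then $(z,z']$ meets $\mathcal O$. Indeed, the recursions at $z$ and $z'$ share some letters $C_1,\dots,C_k$, $k\ge0$, and then fall under different cases. For $1\le j\le k$, the map $C_j\cdots C_1$ sends $[z,z']$ into $J$. The end points of the five cases are preimages of $b$ and $c$ under $A$ or $B$. So there are $t\in(z,z']$ and $C\in\{A,B\}$ with $e=CC_k\cdots C_1t\in\{b,c\}$. Then $t=\Phi^{k+1}e\in\mathcal O$, as claimed.

If $\mathcal O$ is infinite, then $\Phi b$ or $\Phi c$ is a point of $\Sigma$ with infinite orbit. By Proposition \ref{survivors}, this does not happen for $(a,b)\notin\E$. For such parameters $\xi$, and hence $u$ and $\ell$, take finitely many values.

Now let $(a,b)\in\N_\theta$ with $\theta$ irrational. Choose $z\in K_\theta$ outside the forward orbit of $c$. Since $\Phi K_\theta=K_\theta$, this point has a backward orbit $z^{(k)}=C_k\cdots C_1z$ in $K_\theta$. That orbit avoids $c$, so it lies in $J$, and the $C_k$ are the letters of the recursion at $z$. Suppose $\xi(z^{(j)})=\xi(z^{(k)})$ for some $j\ne k$. Then the sequence $(C_i)$ is eventually periodic. The itinerary of $z^{(i)}$ begins with the symbols of $C_i,\dots,C_1$, so arbitrarily high powers of one word occur in $W_\theta$. Hence $W_\theta$ has a periodic point, contrary to (W2). Thus $u$, which equals $\xi$ on $J$, takes infinitely many values.
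\end{proof}

\begin{rem}
The set $\N$ contains all but countably many points of the edge $b-a=1$. On this edge the third case of \eqref{xi} is empty, so the recursion at a point of $J$ never stops, and $J$ contains orbit segments of every length. The runs of equal symbols along these segments have bounded length. A limit of their itineraries therefore gives a point of $\Sigma'$, and $K_\theta\subset[b,c]$ for some $\theta$. So $(a,b)\in\N_\theta$, unless $\theta$ is rational and $a=-1/M_\theta$.
\end{rem}

\section{Reduction in finitely many steps}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $x\ne y$, let $s$ be the state representing $(x,y)$, and write $s_n=G^ns=(p_n,\e_n)$, $p_n=(x_n,z_n)$. By Lemma \ref{farey}(i), $x_n\in(-\infty,0)$ for all large $n$. Suppose that $z_n\notin J$ for one such $n$. Then the states $(p_n,+)$ and $(p_n,-)$ have the same image $s_{n+1}$, and one of them is complete by \eqref{one}. Hence $s_{n+1}$ is complete, and the iterate $\pi(s_{n+1})$ of $(x,y)$ lies in $D$.

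By Lemma \ref{farey}, this argument applies unless $y\in\Gamma\Sigma$. In view of Proposition \ref{survivors}, it remains to treat $(a,b)\in\N_\theta$ and $y\in\Gamma\Sigma=\Gamma K_\theta$.

In this case there is $n_0$, depending only on $y$, such that $z_n\in J$ for $n\ge n_0$. For these $n$ the sign $\e_n=\e$ is constant. Since $z_n\in J$ is one of $Az_{n+1}$, $Bz_{n+1}$, the recursion \eqref{xi} gives
\[
\Phi(\xi(z_n),z_n)=(\xi(z_{n+1}),z_{n+1}).
\]
Let $\alpha_n$ be the open arc of $\bar\R$ that runs in the positive direction from $\xi(z_n)$ to $z_n$ if $\e=+$, and from $z_n$ to $\xi(z_n)$ if $\e=-$. Elements of $\Gamma$ preserve the cyclic order, so the condition $x_n\in\alpha_n$ does not depend on $n\ge n_0$.

We have $u(z_n)=\xi(z_n)$ and $\ell(Sz_n)=S\xi(z_n)$. So for large $n$, when $x_n\in(-\infty,0)$, part (1) shows that $\pi(s_n)\in D$ if and only if $x_n\le\xi(z_n)$ (for $\e=+$) or $x_n\ge\xi(z_n)$ (for $\e=-$). In both cases this says $x_n\notin\alpha_n$. Since $F(D)=D$, the point $(x,y)$ has no iterate in $D$ exactly when $x_{n_0}\in\alpha_{n_0}$. These $x$ form a non-empty open arc with one end point at $y$.

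Finally, take $z\in\Sigma$ and $\xi(z)<x<0$. By the above, the orbit of $(x,z)$ avoids $D$. It uses only the first two lines of Proposition \ref{blocks}, so it stays in the open half-plane $\{x<y\}\subset\R^2$. The set $U\cap\R^2$ is closed in $\R^2$, because $u$ is non-decreasing and right-continuous. By \eqref{incl}, the closure of $L$ does not meet this half-plane. Hence the orbit avoids the closure of $D$.
\end{proof}

\begin{rem}
By Lemma \ref{mono}, $D$ and its closure have the same horizontal section at every irrational level that is not equivalent to $a$ or $b$. At such levels the description in Theorem \ref{main}(3) is thus valid for the closure as well.
\end{rem}

\begin{rem}
For rational $\theta$, the set $\Gamma K_\theta$ is a single class of quadratic irrationals, and there are countably many exceptional arcs. For any $\theta$, (W3) shows that $K_\theta$ is covered by $n+1$ Farey intervals of generation $n$. Their lengths decay exponentially, because the runs in $W_\theta$ are bounded. So the set of points with no iterate in $D$ is empty for $(a,b)\notin\N$, and has Hausdorff dimension exactly one for $(a,b)\in\N$.
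\end{rem}

\begin{example}\label{counter}
Let $(a,b)=(-\frac35,\frac35)$. The $f$-orbits of $T^{-1}b$ and $Sb$ are
\[
-\tfrac25,\ \tfrac52,\ \tfrac32,\ \tfrac12,\ -2,\ \dots\qquad\text{and}\qquad -\tfrac53,\ -\tfrac23,\ \tfrac13,\ -3,\ -2,\ \dots
\]
They meet at $-2$, and the two products of generators leading from $b$ to $-2$ agree: $ST^{-2}ST^{-1}=TST^2S$. So $b$ has the strong cycle property in the sense of \cite{KU1}, and by symmetry so does $a$.

However, $J=[\frac35,\frac53)$ contains $K_{1/2}=\{g,1+g\}$. The recursion at $g$ has the letters $A,B,A,B,\dots$, so $u(g)=\xi(g)=-1-g$. On the level $y=g$ we have
\[
F^4(x,g)=\Bigl(\frac x{1-x}-1,\ g\Bigr).
\]
The point $(-1,g)$ returns to this level with first coordinates $-\frac32,-\frac85,-\frac{21}{13},\dots$. These decrease to $-1-g$ and never reach it. The orbit thus converges, from outside $D$, to a periodic orbit on the vertical part of the boundary of $D$.
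\end{example}

\begin{example}
For Zagier's parameters $(-\frac45,\frac25)$ we have $J=[\frac25,\frac54)$. The function $\xi$ takes the values $-\frac32$, $-1$, $-\frac12$, $-\frac13$ on $[0,\frac14)$, $[\frac14,\frac23)$, $[\frac23,2)$, $[2,\infty)$, respectively. Every recursion that starts in $J$ stops after at most one letter. So $\Sigma=\emptyset$, and the whole conjecture holds.
\end{example}

\section{The Tail Property and symbolic coding of geodesics}

\begin{proof}[Proof of Theorem \ref{tail}]
The action of $G$ on the pair $(z,\e)$ does not involve $x$, so Proposition \ref{blocks} also describes the orbits of $f$. Let $y_1,y_2$ be equivalent irrationals. By Lemma \ref{farey}(ii), the $z$-coordinates of their states eventually follow the same $\Phi$-orbit, up to a shift of time. If $y_1\notin\Gamma\Sigma$, this orbit leaves $J$ infinitely often, and by \eqref{G} the signs eventually agree too. Then the $f$-orbits of $y_1$ and $y_2$ meet, and the expansions have the same tail.

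If $y_1\in\Gamma\Sigma$, each of the two signs is eventually constant, and the $f$-orbits meet when these constants agree. So a $\Gamma$-orbit in $\Gamma\Sigma$ contains at most two tail classes. Let $z\in\Sigma$ belong to this orbit. By Proposition \ref{blocks}, the $f$-orbit of $z$ uses only $T^{-1}$ and $S$, while that of $Sz$ uses only $T$ and $S$. Hence $z$ has positive digits and $Sz$ has negative digits, and there are exactly two classes. Proposition \ref{survivors} completes the proof.
\end{proof}

We identify $(x,y)$ with the geodesic from $x$ to $y$ in the upper half-plane. As in \cite{KU2}, it is \emph{reduced} if it belongs to
\[
\Lambda=S(D\cap\{a\le y<b\}).
\]
(We use the half-open strip, in accordance with the definition of $F$.) The \emph{reduction map} is $R(x,y)=ST^{-n}(x,y)$, where $n$ is the first digit of $y$. The digits read along a two-sided $R$-orbit in $\Lambda$ form a \emph{coding sequence}, on which $R$ acts as the left shift.

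Let $\g$ be an oriented geodesic on the modular surface whose lifts have irrational end points. Its lifts in $Q$ correspond to the edges of the Farey tessellation crossed by one fixed lift, and $\Phi$ passes from each edge to the next \cite{S}. So these lifts form one two-sided $\Phi$-orbit $p_n=(x_n,z_n)$, $n\in\Z$.

\begin{thm}\label{coding}
For all $(a,b)\in\PP$ with $a<0<b$, every such geodesic $\g$ has a reduced lift.
\begin{itemize}
\item[(1)] If $z_n\notin J$ for infinitely many $n<0$, the reduced lifts of $\g$ form a single two-sided $R$-orbit. Thus $\g$ has one coding sequence, up to a shift.
\item[(2)] Otherwise the reduced lifts form the union of two two-sided $R$-orbits. In the remote past, one coding sequence has only positive digits and the other only negative digits. The two orbits merge unless $z_n\in J$ for all $n$.
\item[(3)] Every closed geodesic has exactly one coding sequence up to a shift, with one exception when $(a,b)\in\N_\theta$ and $\theta$ is rational. The exception is the closed geodesic with attracting end point $m_\theta$, which has two.
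\end{itemize}
\end{thm}

\begin{proof}
A lift of $\g$ lies in $D$ if and only if it is in the block of a complete state $(p_n,\e)$. Each $p_n$ has only one $\Phi$-preimage in $Q$, because $x_n$ is irrational. So the complete states over $\g$ are those that belong to a two-sided solution $(\e_n)$ of
\[
\e_{n+1}=\sigma(z_n,\e_n).
\]
By \eqref{G}, there is exactly one solution in case (1). In case (2) there are exactly two, equal to $+$ and to $-$ in the remote past, and they agree from the first time that $z_n$ has left $J$.

Each solution gives a two-sided $F$-orbit in $D$. Along it, $S$ is applied infinitely often in the future, since $y$ is irrational. The same holds in the past, since by \eqref{incl} the points $(x+k,y+k)$, with $x,y$ real, lie outside $D$ for large $|k|$. The reduced lifts are the points of these orbits that follow an application of $S$, and consecutive ones are related by $R$. While $z_n\in J$, the sign $+$ produces positive digits and the sign $-$ produces negative digits. This proves (1) and (2).

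For a closed geodesic the sequence $(p_n)$ is periodic. Case (2) then means that $z_0$ is a periodic point in $\Sigma$. By Lemma \ref{balanced} and Proposition \ref{survivors}, this happens exactly when $(a,b)\in\N_\theta$, $\theta$ is rational and $z_0\in K_\theta$.
\end{proof}

Thus the failure of (R3) does not prevent coding. If the orbit of a lift never enters $D$, its states eventually carry the wrong sign, and by \eqref{one} a single extra application of $S$ makes the lift enter $D$.

\section{An explicit formula for the invariant measure}

Let $\hat f$ be the first return map of $f$ to $[a,b)$. Its invariant density is computed in \cite[Theorem 7.1]{KU2} for some regions of $\PP$. Theorem \ref{main}(1) gives it everywhere, including on $\E$.

\begin{cor}
For all $(a,b)\in\PP$ with $a<0<b$, the map $\hat f$ preserves the finite measure with density
\[
h(y)=\frac{\mathbf 1_{[b-1,b)}(y)}{y-u(y)}+\frac{\mathbf 1_{[a,a+1)}(y)}{\ell(y)-y}.
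\]
\end{cor}

\begin{proof}
The measure $dx\,dy/(x-y)^2$ is $\Gamma$-invariant, and $F$ is essentially bijective on $D$. As in the proof of Theorem \ref{coding}, almost every point of $D\cap\{a\le y<b\}$ returns to this set in both directions of time. So the first return map of $F$ to this set preserves the measure, and it has $\hat f$ as a factor. Integrating in $x$ over the sections of $U$ and $L$ gives $h$, which is bounded by \eqref{incl}.
\end{proof}

\end{document}
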